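\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\fkD}{\mathfrak{D}}
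\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Key polynomials and degrees for special Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Postnikov and Stanley conjectured that the degree polynomial of the Schubert variety of a
special permutation is proportional to a signed sum of Vandermonde determinants.
We prove this and find the constant of proportionality. We deduce it from a branching
formula for the corresponding key polynomials, which extends the Gelfand--Tsetlin rule.
We also express the dimensions of all Demazure modules of these permutations as determinants.
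Our results hold for a larger family of permutations, and for analogous elements of the
symplectic and odd orthogonal Weyl groups.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article computes the \defn{degree polynomials} of a family of Schubert varieties singled
out by Postnikov and Stanley, and so settles their conjecture about this family.
We reach these polynomials through \defn{key polynomials}, whose growth they measure.
We begin by recalling how the two are related.

\subsection{Degree polynomials and key polynomials}

Each permutation $w\in S_N$ indexes a \defn{Schubert variety} $X_w$ of dimension $\ell(w)$ in the
variety of complete flags in $\CC^N$. Each partition $\lambda$ with at most $N$ parts determines
a line bundle $\cL_\lambda$ on the flag variety. The dual of $H^0(X_w,\cL_\lambda)$ is the
\defn{Demazure module} $V_w(\lambda)$. Its character is the key polynomial
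$\kappa_{w,\lambda}=\pi_w x^\lambda$, obtained by applying isobaric divided differences to a
dominant monomial \cite{Andersen,Demazure}.

The dimension of $V_w(\lambda)$ is a polynomial in $\lambda$ of degree $\ell(w)$.
Its top homogeneous component is the degree polynomial $\fkD_w(y_1,\dots,y_N)$, and
$\ell(w)!\,\fkD_w(\lambda)$ is the degree of $X_w$ with respect to $\cL_\lambda$.
The following facts are all found in \cite{PS}.
\begin{itemize}
\item The polynomial $\ell(w)!\,\fkD_w$ is a sum over the saturated Bruhat chains from the identity
to $w$, in which a cover that swaps positions $i<j$ has weight $y_i-y_j$.

\item Degree polynomials are dual to the \defn{Schubert polynomials} $\fkS_w$.
The coefficient of $\prod_i y_i^{\alpha_i}/\alpha_i!$ in $\fkD_w$ is the coefficient of $\fkS_w$ in
the Schubert expansion of $x^\alpha$. These numbers form the \defn{inverse Schubert--Kostka matrix}.

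\item For the longest permutation, $\fkD_w$ is a multiple of the Vandermonde determinant.

\item There are explicit formulas for $\fkD_w$ when $w$ avoids $3412$. When $w$ avoids $312$,
the polynomial $\fkD_w$ is a determinant and $\kappa_{w,\lambda}$ is a flagged Schur polynomial.
\end{itemize}

\subsection{Special permutations}\label{intro-special}

The \defn{code} of $w$ is the sequence $c(w)$ with entries $c_i=|\{j>i : w(j)<w(i)\}|$.
A permutation is \defn{special} if its code has the form
\[
(n,\ast,n-1,\ast,\dots,\ast,2,\ast,1,0,0,\dots),
\]
where each $\ast$ is a single $0$ or is absent. The zeros break $n,n-1,\dots,1$ into some
number $k$ of runs, and $w$ then lies in $S_N$ for $N=n+k$.
Divide $\{1,\dots,N\}$ into intervals $I_1,\dots,I_k$, each consisting of the positions of one
run and of the zero that follows it. For instance, $761829543$ has code $(6,5,0,4,0,3,2,1,0)$, and
its intervals have sizes $3$, $2$, and $4$.
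Every special permutation with $k\geq3$ contains each of the patterns $312$, $231$, and $3412$.

Call a set $J\subset\{1,\dots,N\}$ \defn{valid} if it omits exactly one element $o_t$ from each
interval $I_t$. For such a set, let
\[
\varepsilon_J:=(-1)^{\sum_t(\max I_t-o_t)}
\qquad\text{and}\qquad
A_J:=\prod_{j\in J}y_j\prod_{\substack{i,j\in J\\ i<j}}(y_i-y_j).
\]

\begin{conjecture}[{Postnikov and Stanley \cite[\S16]{PS}}]\label{ps-conj}
If $w$ is special then $\fkD_w$ is a scalar multiple of $\sum_J\varepsilon_JA_J$,
where the sum is over all valid sets.
\end{conjecture}

The conjecture appears in the journal version of \cite{PS} and not in the 2005 preprint.
We have restated it in our own conventions: the variable $y_i$ is attached to position $i$,
and each alternant is written in the degree $\ell(w)=\binom{n+1}{2}$ that homogeneity requires.
The original statement also proposes a scalar, in its own normalization and ordering of the
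variables. We make no claim about that printed constant, and instead determine the scalar directly.
Our results for special permutations are as follows.

\begin{itemize}
\item Conjecture~\ref{ps-conj} holds, and the scalar is $1/(1!\,2!\cdots n!)$; see Theorem~\ref{ps-thm}.

\item The conjecture is the leading term of an identity for key polynomials.
Let $l_1<\dots<l_n$ be the positions of the nonzero entries of $c(w)$.
Theorem~\ref{main-thm} shows that
\begin{equation}\label{intro-eq}
\kappa_{w,\lambda}(x_1,x_2,\dots,x_{n+1},x_2,\dots,x_k)
=\sum_{\mu}x_1^{g_1}\cdots x_k^{g_k}\,s_\mu(x_2,\dots,x_{n+1}).
\end{equation}
Here $\mu=(\mu_1,\dots,\mu_n)$ ranges over the integer sequences with
$\lambda_{l_j}\geq\mu_j\geq\lambda_{l_j+1}$, and
$g_t=\sum_{i\in I_t}\lambda_i-\sum_{l_j\in I_t}\mu_j$.
The case $k=1$ is the Gelfand--Tsetlin branching rule.

\item The entire polynomial $\dim V_w(\lambda)$ is a single $N\times N$ determinant; see
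Theorem~\ref{dim-thm}.

\item The entries of the inverse Schubert--Kostka matrix indexed by $w$ lie in $\{-1,0,1\}$ and
have a cancellation-free description; see Corollary~\ref{kostka-cor}.
\end{itemize}

The proof rests on a link between special permutations and Feigin's
\defn{degenerate flag varieties} \cite{Feigin}. Feigin and Finkelberg \cite{FF} showed that the latter
are reduced local complete intersections, and Cerulli Irelli, Feigin, and Reineke \cite{CFR}
studied them as quiver Grassmannians. Cerulli Irelli and Lanini \cite{CL} discovered that they are
Schubert varieties; see also \cite{CLL}, the extension to linear degenerations in \cite{CFFFR},
and the related Demazure modules in \cite{Fourier}.
The geometry in Section~\ref{eq-sect} is theirs in type A, although we prove what we need.

It follows from this earlier work that $V_w(\lambda)$ has the dimension of an irreducible
$\GL_n$-module when $\lambda$ is constant on each interval $I_t$.
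This gives no information about Conjecture~\ref{ps-conj}, since $\fkD_w$ vanishes at all such weights.
Our contribution is to treat every dominant weight. To do this, we extend the relevant vector
bundles from the degenerate flag variety to virtual bundles on an ambient product of Grassmannians,
where they can be moved to an ordinary flag variety.

\subsection{Symplectic and orthogonal generalizations}

Nothing in this argument requires the zeros in the code to be isolated, and little of it
depends on the group. We therefore work from the start with elements $w(\bn,\br)$ of the Weyl
groups of $\GL_N$, $\SO_{2N+1}$, and $\Sp_{2N}$, indexed by two sequences of integers.
Special permutations are the type A elements with $\br=(1,\dots,1)$.
For each $w(\bn,\br)$ we obtain a branching formula (Theorem~\ref{main-thm}) and determinantal
formulas for dimensions and degrees (Theorem~\ref{dim-thm} and Corollary~\ref{deg-cor}).
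Symplectic degenerate flag varieties were studied in \cite{FFL} and identified with Schubert
varieties in \cite{CL,CLL}. We do not use those results.

\subsection{Open problems}

Our proof of the branching formula is geometric, and we ask for a bijective one in
Problem~\ref{bij-prob}. We also do not treat the even orthogonal groups; see Problem~\ref{D-prob}.

\subsection{Outline}

Section~\ref{special-sect} fixes notation, constructs the elements $w(\bn,\br)$, and proves the
branching formula. Section~\ref{det-sect} converts that formula into determinants and ends with
the proof of Conjecture~\ref{ps-conj}.

\section{Special Schubert varieties}\label{special-sect}

All varieties are complex. We write $[a]=\{1,\dots,a\}$ and $(a,b]=\{a+1,\dots,b\}$.
Partitions are padded with zeros whenever this is convenient.

\subsection{Flag varieties and key polynomials}\label{prelim-sect}

Let $G$ be $\GL_N$, $\SO_{2N+1}$, or $\Sp_{2N}$. We call these cases types A, B, and C.
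The group acts on $\CC^M$, where $M=N$, $2N+1$, or $2N$, respectively.
Let $e_1,\dots,e_M$ be the standard basis and let $F_j$ be the span of $e_1,\dots,e_j$.
In types B and C we choose the invariant form so that $e_i$ and $e_j$ pair nontrivially exactly
when $i+j=M+1$. Then $F_j^\perp=F_{M-j}$. In type A we regard every subspace as isotropic.

Let $B\supset T$ be the upper triangular and diagonal subgroups of $G$, and write $x_j$ for the
weight of $e_j$. Thus $x_{M+1-j}=x_j^{-1}$ in types B and C, and $x_{N+1}=1$ in type B.
The Weyl group consists of the permutations of $[M]$, which in types B and C must commute with
$j\mapsto M+1-j$. Each element $w$ is determined by the word $w(1)\cdots w(N)$.

The points of $G/B$ are the isotropic flags $V_1\subset\dots\subset V_N$ with $\dim V_i=i$.
The variety $X_w$ is the closure of the $B$-orbit of the flag with
$V_i=\langle e_{w(1)},\dots,e_{w(i)}\rangle$.
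For a partition $\lambda$ with at most $N$ parts, put
$\cL_\lambda=\bigotimes_i(V_i/V_{i-1})^{\otimes-\lambda_i}$.
When a torus acts on a projective scheme $Z$ and $\xi$ is an equivariant $K$-theory class,
let $\chi^\vee(Z,\xi)$ be the character of the dual of $\sum_i(-1)^iH^i(Z,\xi)$.
The Demazure character formula \cite[\S3.3]{BK} states that $\cL_\lambda$ has no higher cohomology on
$X_w$ and that
\begin{equation}\label{dem-eq}
\kappa_{w,\lambda}:=\pi_wx^\lambda=\chi^\vee(X_w,\cL_\lambda).
\end{equation}
Here $\pi_w$ is the product, along any reduced word for $w$, of the operators
$\pi_if=(f-x^{-\alpha_i}s_if)/(1-x^{-\alpha_i})$ attached to the simple roots $\alpha_i$.
In every type, $\dim V_w(\lambda)=\kappa_{w,\lambda}(1,\dots,1)$ is a polynomial in $\lambda$,
and $\fkD_w$ is its component of top degree $\ell(w)$.

Now fix integers $0=a_0<a_1<\dots<a_k=N$ and let $I_t:=(a_{t-1},a_t]$.
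Let $G/P$ be the variety of isotropic flags $U_1\subset\dots\subset U_k$ with $\dim U_t=a_t$.
Its tautological bundles are denoted $\cU_t$, with $\cU_0=0$.
Write $\lambda^t$ for the partition formed by the parts $\lambda_i$ with $i\in I_t$.
We use two more standard facts.

\begin{itemize}
\item[(1)] The Schubert cells of $G/P$ are indexed by their $T$-fixed points, that is, by the
chains $\Gamma_1\subset\dots\subset\Gamma_k$ with $\Gamma_t=v([a_t])$ for a Weyl group element $v$.
The cell of $\Gamma_\bullet$ lies in the closure of the cell of $\Omega_\bullet$ if and only if,
for all $t$ and $i$, the $i$th smallest element of $\Gamma_t$ is at most the $i$th smallest element
of $\Omega_t$ \cite{Proctor}.

\item[(2)] The projection $G/B\to G/P$ is a bundle with fiber the product of the complete flag
varieties of the spaces $U_t/U_{t-1}$. If $w$ is decreasing on each $I_t$, then $X_w$ is the full
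preimage of its image $Y_w\subseteq G/P$. The Borel--Weil theorem along the fibers then gives
\begin{equation}\label{push-eq}
\kappa_{w,\lambda}=\chi^\vee\Bigl(Y_w,\ \prod_{t=1}^k s_{\lambda^t}\bigl[(\cU_t/\cU_{t-1})^*\bigr]\Bigr).
\end{equation}
\end{itemize}
In \eqref{push-eq}, the notation $s_\nu[\xi]$ means the Schur function $s_\nu$ evaluated at $\xi$ using
the exterior power operations on equivariant $K$-theory.
This is defined for every virtual bundle $\xi$ and commutes with pullback.
For an actual bundle it is the class of the corresponding Schur functor.

\subsection{Special elements}

\begin{definition}
A pair of integer sequences $\bn=(n_1,\dots,n_k)$ and $\br=(r_1,\dots,r_k)$ is \defn{admissible} if
$n_t\geq1$ and $r_t\geq0$ for all $t$, and $r_t\leq n_t$ for all $t\geq2$.
\end{definition}

Fix an admissible pair. Set $d_0=p_0=0$ and
\[
d_t:=n_1+\dots+n_t,\qquad p_t:=r_1+\dots+r_t,\qquad a_t:=d_t+p_t,
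\]
along with $n:=d_k$, $p:=p_k$, and $N:=n+p$. The interval $I_t$ then has $n_t+r_t$ elements.
According to the type, let
\[
H:=\GL_n,\ \SO_{2n+1},\ \Sp_{2n}\qquad\text{and}\qquad m:=n,\ 2n+1,\ 2n.
\]
We have $M=m+p$ in type A and $M=m+2p$ otherwise. Finally, for $t\in[k]$ let
\[
q_t:=m+p_t\qquad\text{and}\qquad \Omega_t:=[p_t]\cup(q_t-d_t,q_t].
\]

\begin{lemma}\label{chain-lem}
The sets $\Omega_1\subset\dots\subset\Omega_k$ form a chain that indexes a $T$-fixed point of $G/P$.
\end{lemma}

\begin{proof}
Since $d_t\leq m$, the two parts of $\Omega_t$ are disjoint, so $|\Omega_t|=a_t$.
The numbers $p_t$ and $q_t$ weakly increase with $t$. By admissibility, the numbers
$q_t-d_t=m+p_t-d_t$ weakly decrease. The sets are therefore nested.
In type A we have $\Omega_k=[N]$. In the other types $\Omega_k=[p]\cup(M-N,M-p]$.
This set is disjoint from its image under $j\mapsto M+1-j$, so it spans an isotropic subspace.
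\end{proof}

\begin{definition}
The \defn{special element} $w(\bn,\br)$ is the Weyl group element whose values on each
interval $I_t$ are the elements of $\Omega_t\setminus\Omega_{t-1}$ in decreasing order,
where $\Omega_0:=\varnothing$.
\end{definition}

\begin{example}\label{elt-ex}
In type A, taking $\bn=(2,1,3)$ and $\br=(1,1,1)$ gives $\Omega_1=\{1,6,7\}$ and
$\Omega_2=\{1,2,6,7,8\}$, so $w(\bn,\br)=761829543$.
In type C, taking $\bn=(1,1)$ and $\br=(0,1)$ gives $G=\Sp_6$, $\Omega_1=\{4\}$, and
$\Omega_2=\{1,4,5\}$, so $w(\bn,\br)=451$.
\end{example}

\begin{proposition}\label{code-prop}
In type A, the element $w(\bn,(1,\dots,1))$ is the special permutation whose code has runs of
lengths $n_1,\dots,n_k$.
\end{proposition}

\begin{proof}
Here $p_t=t$ and $q_t=n+t$. The values of $w$ on $I_t$ are $n+t$, then the $n_t-1$ consecutive numbers from
$n+t-1-d_{t-1}$ down to $n+t+1-d_t$, and then $t$.
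The values in earlier positions form the set $[t-1]\cup(n+t-1-d_{t-1},n+t-1]$.
We now use the identity $c_i=w(i)-1-|\{j<i: w(j)<w(i)\}|$.
The first value on $I_t$ exceeds all $d_{t-1}+t-1$ earlier values, so its code entry is $n-d_{t-1}$.
Each other value $v$ on $I_t$ exceeds exactly $t-1$ earlier values, so its code entry is $v-t$.
The code on $I_t$ is therefore $(n-d_{t-1},n-d_{t-1}-1,\dots,n+1-d_t,0)$.
\end{proof}

\subsection{Equations}\label{eq-sect}

From now on $w=w(\bn,\br)$. Consider the $m$-dimensional spaces $E_t:=F_{q_t}/F_{p_t}$.
In types B and C we have $E_k=F_p^\perp/F_p$, which inherits a nondegenerate form.
In all types we identify $H$ with the corresponding classical group of $E_k$.
Let $\cG$ be the variety of $n$-dimensional isotropic subspaces of $E_k$; this is a point in type A.
Define
\[
\cA:=\Gr(d_1,E_1)\times\dots\times\Gr(d_{k-1},E_{k-1})\times\cG
\qquad\text{and}\qquad
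\cN:=\bigoplus_{t=1}^{k-1}\mathcal{H}om(\cW_t,E_{t+1}/\cW_{t+1}),
\]
where $\cW_t\subseteq E_t$ is the tautological bundle of the $t$th factor of $\cA$.
The variety $\cA$ is smooth and projective, and
\[
D:=\dim\cA-\operatorname{rank}\cN=\dim\cG+\sum_{t=1}^{k-1}d_tn_{t+1}.
\]

Any family $\psi$ of linear maps $\psi_t\colon E_t\to E_{t+1}$ defines a section of $\cN$.
Its zero scheme $Z(\psi)$ parametrizes the tuples $(W_1,\dots,W_k)\in\cA$ with
$\psi_t(W_t)\subseteq W_{t+1}$ for all $t<k$.
If $Z(\psi)$ has dimension $D$, then the section is regular. In that case $Z(\psi)$ is Cohen--Macaulay,
and the Koszul complex $\bigwedge^\bullet\cN^*$ resolves its structure sheaf.

Two choices of maps matter to us. Suppose first that every $\psi_t$ is invertible.
Using these maps to identify each $E_t$ with $E_k$, we see that $Z(\psi)$ is the partial flag variety $H/Q$
of isotropic flags in $E_k$ with dimensions $d_1<\dots<d_k$. This is smooth of dimension $D$.
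The second choice is the family of maps $\phi_t\colon E_t\to E_{t+1}$ induced by the identity of $\CC^M$.

\begin{proposition}\label{lci-prop}
The scheme $Z(\phi)$ is reduced of dimension $D$. There is a $T$-equivariant isomorphism
$Z(\phi)\cong Y_w$ under which $\cW_t$ corresponds to $\cU_t/F_{p_t}$.
\end{proposition}

\begin{proof}
Write $W_t=U_t/F_{p_t}$. The condition $\phi_t(W_t)\subseteq W_{t+1}$ is equivalent to
$U_t\subseteq U_{t+1}$, and $W_k$ is isotropic if and only if $U_k$ is.
These equivalences hold for families over any base. Hence $Z(\phi)$ is the closed subscheme of $G/P$
defined by the conditions
\[
F_{p_t}\subseteq U_t\subseteq F_{q_t}\qquad\text{for }t\in[k].
\]
Its underlying set is $B$-stable. It is thus the union of the Schubert cells of the chains
$\Gamma_\bullet$ with $[p_t]\subseteq\Gamma_t\subseteq[q_t]$ for all $t$.
One such chain is $\Omega_\bullet$, by Lemma~\ref{chain-lem}.
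Among the $a_t$-element sets lying between $[p_t]$ and $[q_t]$, the set $\Omega_t$ is the largest
entry by entry. By fact (1) in Section~\ref{prelim-sect}, the underlying set of $Z(\phi)$ is $Y_w$.
In particular, $Z(\phi)$ is irreducible.

Let $Z^\circ\subseteq Z(\phi)$ be the open subscheme where
$W_{t+1}+\phi_t(E_t)=E_{t+1}$ for all $t<k$.
The cokernel of $\phi_t$ is spanned by the vectors $e_j$ with $j\in(q_t,q_{t+1}]$.
These indices lie in $\Omega_{t+1}$ because $r_{t+1}\leq n_{t+1}\leq d_{t+1}$.
So $Z^\circ$ contains the fixed point $\Omega_\bullet$ and is nonempty.

Wherever $W_{t+1}+\phi_t(E_t)=E_{t+1}$, the map $E_t\to E_{t+1}/\cW_{t+1}$ is surjective.
Its kernel is then a vector bundle of rank $d_{t+1}$, and the equations for $W_t$ say precisely that
$W_t$ lies in this kernel. Choosing $W_k,W_{k-1},\dots,W_1$ in that order, we can therefore build $Z^\circ$
from $\cG$ by alternately passing to an open subset and forming a Grassmann bundle with fiber
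$\Gr(d_t,\CC^{d_{t+1}})$. It follows that $Z^\circ$ is smooth of dimension $D$.

We conclude that $Z(\phi)$ has dimension $D$, so it is Cohen--Macaulay.
It is also generically reduced, and hence reduced.
\end{proof}

Since $X_w$ is a bundle over $Y_w$, and since $D=\dim H/Q$, we obtain
\begin{equation}\label{length-eq}
\ell(w)=D+\sum_{t=1}^k\binom{n_t+r_t}{2}
=|\Phi_H^+|+\sum_{t=1}^k\Bigl(n_tr_t+\binom{r_t}{2}\Bigr),
\end{equation}
where $\Phi_H^+$ is the set of positive roots of $H$.

\subsection{A branching formula}

Let $T'\subseteq T$ be the subgroup defined by the equations $x_j=x_{j+m}$ for $j\in(p_1,p]$.
Admissibility gives $p-p_1<n$. Restricting a character from $T$ to $T'$ therefore amounts to
substituting
\begin{equation}\label{sub-eq}
x_{p+1-i}\mapsto\begin{cases}x_{N+1-i}&\text{in type A},\\ x_{p+i}^{-1}&\text{in types B and C},\end{cases}
\qquad\text{for }1\leq i\leq p-p_1.
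\end{equation}
In particular, $T'$ is a torus with coordinates $x_1,\dots,x_{p_1}$ and $x_{p+1},\dots,x_N$.

Given a partition $\lambda$ with at most $N$ parts, let $\mathcal{M}(\lambda)$ be the set of
concatenations $\mu=(\mu^1,\dots,\mu^k)$ in which each $\mu^t=(\mu^t_1,\dots,\mu^t_{n_t})$ is a partition with
\[
\lambda^t_i\geq\mu^t_i\geq\lambda^t_{i+r_t}\qquad\text{for all }i\in[n_t].
\]
Every $\mu\in\mathcal{M}(\lambda)$ is itself a partition, since the last part of $\mu^t$ is at least
$\lambda_{a_t}$ and the first part of $\mu^{t+1}$ is at most $\lambda_{a_t+1}$.
Write $\theta_\mu$ for the character of the irreducible $H$-module with highest weight $\mu$.
In type A this is the Schur polynomial $s_\mu$.

\begin{theorem}\label{main-thm}
Let $w=w(\bn,\br)$ be a special element of type A, B, or C, and let $\lambda$ be a partition with at
most $N$ parts. After the substitution \eqref{sub-eq} is made on both sides, one has
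\[
\kappa_{w,\lambda}=\sum_{\mu\in\mathcal{M}(\lambda)}
\theta_\mu(x_{p+1},\dots,x_N)\prod_{t=1}^k s_{\lambda^t/\mu^t}(x_{p_{t-1}+1},\dots,x_{p_t}).
\]
\end{theorem}

\begin{proof}
The space $E_t$ has a basis given by the vectors $e_j$ with $j\in(p_t,q_t]$.
Define $\psi_t\colon E_t\to E_{t+1}$ by
\begin{equation}\label{psi-eq}
\psi_t(e_j):=\begin{cases}e_{j+m}&\text{if }j\in(p_t,p_{t+1}],\\ e_j&\text{if }j\in(p_{t+1},q_t].\end{cases}
\end{equation}
This map is invertible, and it is $T'$-equivariant by the definition of $T'$.
The maps $\phi_t$ are also $T'$-equivariant.
Thus $\phi$ and $\psi$ define two $T'$-invariant sections of $\cN$.
Both zero schemes have dimension $D$, by Proposition~\ref{lci-prop} and the discussion before it.
Comparing the two Koszul resolutions shows that
\begin{equation}\label{move-eq}
\chi^\vee(Z(\phi),\xi)=\sum_i(-1)^i\chi^\vee\bigl(\cA,\ \xi\cdot[{\textstyle\bigwedge^i}\cN^*]\bigr)=\chi^\vee(Z(\psi),\xi)
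\end{equation}
for every $T'$-equivariant $K$-theory class $\xi$ on $\cA$.

Let $R_t$ be the trivial bundle with fiber $F_{p_t}/F_{p_{t-1}}$. It has rank $r_t$ and weights
$x_{p_{t-1}+1},\dots,x_{p_t}$. Put $\cW_0:=0$. We apply \eqref{move-eq} to the class
\[
\xi:=\prod_{t=1}^k s_{\lambda^t}\bigl[\cW_t^*-\cW_{t-1}^*+R_t^*\bigr].
\]
On $Z(\phi)\cong Y_w$ we have $[\cU_t]=[\cW_t]+[F_{p_t}]$, so
$[\cU_t/\cU_{t-1}]=[\cW_t]-[\cW_{t-1}]+[R_t]$.
By \eqref{push-eq}, the left side of \eqref{move-eq} is therefore the restriction of
$\kappa_{w,\lambda}$ to $T'$.

On $Z(\psi)\cong H/Q$, the difference $[\cW_t]-[\cW_{t-1}]$ is the class of the tautological
quotient $\cW_t/\cW_{t-1}$, which has rank $n_t$.
The addition formula for Schur functions \cite[\S I.5]{Macdonald} gives
\[
s_{\lambda^t}\bigl[(\cW_t/\cW_{t-1})^*+R_t^*\bigr]
=\sum_{\nu\subseteq\lambda^t}s_\nu\bigl[(\cW_t/\cW_{t-1})^*\bigr]\,s_{\lambda^t/\nu}[R_t^*].
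\]
A term vanishes unless $\nu$ has at most $n_t$ parts and every column of $\lambda^t/\nu$ has length at
most $r_t$. The second condition says that $\nu_i\geq\lambda^t_{i+r_t}$ for all $i$.
The product of these sums over $t$ is thus indexed by $\mathcal{M}(\lambda)$.

Each $\mu\in\mathcal{M}(\lambda)$ is a dominant weight of $H$, and $T'$ acts on $H/Q$ through the
diagonal torus of $H$, whose coordinates are $x_{p+1},\dots,x_N$.
Formula \eqref{push-eq}, applied to $H$ and its longest Weyl group element, yields
\[
\chi^\vee\Bigl(H/Q,\ \prod_{t=1}^k s_{\mu^t}\bigl[(\cW_t/\cW_{t-1})^*\bigr]\Bigr)=\theta_\mu(x_{p+1},\dots,x_N).
\]
Each remaining factor $s_{\lambda^t/\mu^t}[R_t^*]$ is a trivial bundle and contributes
$s_{\lambda^t/\mu^t}(x_{p_{t-1}+1},\dots,x_{p_t})$ to $\chi^\vee$.
Hence the right side of \eqref{move-eq} is the sum in the theorem.
\end{proof}

In type A with $\br=(1,\dots,1)$, the substitution \eqref{sub-eq} identifies $x_{n+j}$ with $x_j$ for
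$2\leq j\leq k$. In view of Proposition~\ref{code-prop}, the theorem then becomes \eqref{intro-eq}.

\begin{example}
The substitution cannot be dropped. Let $w=3142$, which is the type A element with $\bn=\br=(1,1)$.
Then \eqref{sub-eq} identifies $x_2$ with $x_4$. For $\lambda=(1,1,0,0)$ we have
$\kappa_{w,\lambda}=x_1x_2+x_1x_3$, while the sum in Theorem~\ref{main-thm} is $x_1(x_3+x_4)$.

For the type C element $w=451$ in Example~\ref{elt-ex}, the substitution is $x_1\mapsto x_2^{-1}$.
For $\lambda=(1,0,0)$ we have $\kappa_{w,\lambda}=x_1+x_2+x_3+x_3^{-1}$.
This turns into the character of the defining representation of $\Sp_4$.
\end{example}

The two zero schemes in the proof also fit into one family.

\begin{corollary}
The Schubert variety $Y_w$ is a flat degeneration of the flag variety $H/Q$.
\end{corollary}

\begin{proof}
With $\psi_t$ as in \eqref{psi-eq}, the map $(1-\tau)\phi_t+\tau\psi_t$ is invertible for every
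$\tau\neq0$. These maps define a section of $\cN$ on $\cA\times\mathbb{A}^1$.
Its zero scheme has fiber $Y_w$ over $\tau=0$ and fiber $H/Q$ over every other point.
All fibers have dimension $D$. The zero scheme is therefore Cohen--Macaulay of pure dimension $D+1$,
and so is flat over $\mathbb{A}^1$.
\end{proof}

\begin{problem}\label{bij-prob}
Prove Theorem~\ref{main-thm} by a weight-preserving bijection defined on the Demazure crystal of $V_w(\lambda)$.
\end{problem}

The irreducibility of $Z(\phi)$ came from the entrywise description of the Bruhat order.
That description has an additional parity condition in type D.

\begin{problem}\label{D-prob}
Find the analogue of Theorem~\ref{main-thm} for $\SO_{2N}$.
\end{problem}

\section{Determinantal formulas}\label{det-sect}

We now set every variable in Theorem~\ref{main-thm} equal to $1$, which is compatible with \eqref{sub-eq}.
The resulting sum can be evaluated one interval $I_t$ at a time.

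\subsection{Summation operators}

For a polynomial $f(u)$, let $\Sigma f$ be the unique polynomial with
$\Sigma f(u+1)-\Sigma f(u)=f(u)$ and $\Sigma f(0)=0$.
Thus $\Sigma\binom{u}{h}=\binom{u}{h+1}$, and the leading term of $\Sigma^r(u^b/b!)$ is $u^{b+r}/(b+r)!$.
The next lemma is the usual determinantal evaluation of a sum over interlacing sequences.

\begin{lemma}\label{sum-lem}
Let $f_1,\dots,f_h$ be polynomials, let $g$ be a scalar, and let $\nu$ be a partition with at most
$h+r$ parts. Then
\[
\sum_{\eta}s_{\nu/\eta}(1^r)\det\bigl[f_j(\eta_i+g-i)\bigr]_{i,j\in[h]}
=\det\Bigl[\Sigma^rf_1(u_i),\dots,\Sigma^rf_h(u_i),\tbinom{u_i}{r-1},\dots,\tbinom{u_i}{0}\Bigr]_{i\in[h+r]},
\]
where $\eta$ ranges over the partitions with at most $h$ parts and $u_i:=\nu_i+g+r-i$.
\end{lemma}

\begin{proof}
There is nothing to prove if $r=0$. Suppose $r=1$. On the right side, subtract row $i+1$ from row $i$
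for $i=1,\dots,h$ in turn. The last column becomes zero except for a $1$ in the last row.
For $i,j\in[h]$, the new entry in position $(i,j)$ is
\[
\Sigma f_j(\nu_i+g+1-i)-\Sigma f_j(\nu_{i+1}+g-i)=\sum_{\eta_i=\nu_{i+1}}^{\nu_i}f_j(\eta_i+g-i).
\]
The identity follows by multilinearity in the rows.

For $r>1$ we use $s_{\nu/\eta}(1^r)=\sum_{\nu'}s_{\nu/\nu'}(1)\,s_{\nu'/\eta}(1^{r-1})$, where only
partitions $\nu'$ with at most $h+r-1$ parts contribute.
Evaluate the sum over $\eta$ by induction. Then apply the case $r=1$ to the polynomials
$\Sigma^{r-1}f_1,\dots,\Sigma^{r-1}f_h,\binom{u}{r-2},\dots,\binom{u}{0}$ and the scalar $g+r-1$.
\end{proof}

\subsection{Dimensions and degrees}

Define constants $b_1,\dots,b_n$, $\zeta$, and $\gamma$ by the following table.
\[
\begin{array}{c|ccc}
\text{type}&b_j&\zeta&\gamma\\ \hline
\text{A}&n-j&n&1\\
\text{B}&2(n-j)+1&n+\tfrac12&2^n\\
\text{C}&2(n-j)+1&n+1&1
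\end{array}
\]
Note that $\sum_jb_j=|\Phi_H^+|$. With $f_j(u):=u^{b_j}/b_j!$, the Weyl dimension formula for $H$
\cite[\S24]{FH} reads
\begin{equation}\label{weyl-eq}
\theta_\mu(1,\dots,1)=\gamma\det\bigl[f_j(\mu_i+\zeta-i)\bigr]_{i,j\in[n]}.
\end{equation}

We consider $N\times N$ matrices whose rows and columns are both grouped into the intervals $I_t$.
In each $I_t$, call the first $n_t$ columns \defn{long} and the last $r_t$ columns \defn{short}.
There are $n$ long columns in all, and we number them $1,\dots,n$ from left to right.

\begin{definition}\label{matrix-def}
Let $\mathsf{M}(\lambda)$ be the matrix whose row $i\in I_t$ is given as follows,
where $u_i:=\lambda_i+\zeta-i+p_t$.
\begin{itemize}
\item The entry in the $j$th long column is $\Sigma^{r_t}f_j(u_i)$.
\item The entries in the short columns of $I_t$ are $\binom{u_i}{r_t-1},\dots,\binom{u_i}{0}$, in that order.
\item The entries in all other short columns are zero.
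\end{itemize}
Let $\mathsf{D}(y)$ be the matrix defined in the same way, but with $y_i^{b_j+r_t}/(b_j+r_t)!$ in place
of $\Sigma^{r_t}f_j(u_i)$ and with $y_i^h/h!$ in place of $\binom{u_i}{h}$.
\end{definition}

\begin{theorem}\label{dim-thm}
If $w=w(\bn,\br)$ is a special element of type A, B, or C, then
$\dim V_w(\lambda)=\gamma\det\mathsf{M}(\lambda)$ for every partition $\lambda$ with at most $N$ parts.
\end{theorem}

\begin{proof}
Let $C=(C_1,\dots,C_k)$ range over the ordered set partitions of $[n]$ with $|C_t|=n_t$.
Write $\sgn(C)$ for the sign of the permutation that lists $C_1,\dots,C_k$ in turn, each in
increasing order. Combine Theorem~\ref{main-thm} with the Laplace expansion of \eqref{weyl-eq} along
blocks of $n_1,\dots,n_k$ rows. Since the partitions $\mu^t$ vary independently, we get
\[
\dim V_w(\lambda)=\gamma\sum_C\sgn(C)\prod_{t=1}^k\ \sum_{\mu^t}s_{\lambda^t/\mu^t}(1^{r_t})
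\det\bigl[f_j(\mu^t_i+\zeta-d_{t-1}-i)\bigr]_{i\in[n_t],\,j\in C_t}.
\]
Apply Lemma~\ref{sum-lem} with $g=\zeta-d_{t-1}$ to the $t$th factor.
The arguments that it produces are $\lambda^t_i+\zeta-d_{t-1}+r_t-i$, and these are the numbers
$u_{a_{t-1}+i}$ of Definition~\ref{matrix-def}.
So the $t$th factor is the minor of $\mathsf{M}(\lambda)$ on the rows $I_t$, whose columns are the long columns
numbered by $C_t$ followed by the short columns of $I_t$.

Now expand $\det\mathsf{M}(\lambda)$ along the row blocks $I_1,\dots,I_k$.
A term vanishes unless each row block $I_t$ is matched with all of its own short columns.
The other terms are indexed by the set partitions $C$ and involve the minors just described.
Listing the columns of these minors in order gives a permutation of $[N]$ that fixes every short column
and permutes the long columns as $C$ does. Its sign is $\sgn(C)$, so the two expansions agree.
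\end{proof}

\begin{corollary}\label{deg-cor}
If $w=w(\bn,\br)$ is a special element of type A, B, or C, then $\fkD_w=\gamma\det\mathsf{D}(y)$.
\end{corollary}

\begin{proof}
Every nonzero term of $\det\mathsf{M}(\lambda)$ uses $n_t$ long columns in the rows $I_t$.
Its degree in $\lambda$ is therefore $\sum_jb_j+\sum_t\bigl(n_tr_t+\binom{r_t}{2}\bigr)$, which is $\ell(w)$
by \eqref{length-eq}. The component of this degree is found by replacing each entry by its leading term.
This turns $\mathsf{M}(\lambda)$ into $\mathsf{D}(\lambda)$.
\end{proof}

\begin{example}
For the type C element $w=451$ we obtain
\[
\fkD_w=\det\begin{bmatrix}y_1^3/6&y_1&0\\ y_2^4/24&y_2^2/2&1\\ y_3^4/24&y_3^2/2&1\end{bmatrix}
=\tfrac{1}{24}\,y_1(y_2^2-y_3^2)(2y_1^2-y_2^2-y_3^2).
\]
When $\lambda=(1,1,0)$, the line bundle $\cL_\lambda$ maps $X_w$ birationally onto a hyperplane section of
$\Gr(2,F_5)$. That variety has degree $5$, in agreement with $5!\,\fkD_w(1,1,0)=5$.
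\end{example}

\subsection{The Postnikov--Stanley conjecture}

We return to type A and to the notation of Section~\ref{intro-special}.

\begin{theorem}\label{ps-thm}
Let $w\in S_N$ be a special permutation with code $(c_1,\dots,c_N)$, and let $\mathcal{S}$ be the set of
$\sigma\in S_N$ with $\sigma(a_t)\in I_t$ for all $t\in[k]$. Then
\[
\fkD_w=\sum_{\sigma\in\mathcal{S}}\sgn(\sigma)\prod_{j=1}^N\frac{y_{\sigma(j)}^{c_j}}{c_j!}
=\frac{1}{1!\,2!\cdots n!}\sum_{J\text{ valid}}\varepsilon_JA_J.
\]
In particular, Conjecture~\ref{ps-conj} is true.
\end{theorem}

\begin{proof}
By Proposition~\ref{code-prop}, we have $w=w(\bn,(1,\dots,1))$ for some $\bn$.
The short columns of $\mathsf{D}(y)$ are then $a_1,\dots,a_k$, which are the positions where the code is zero.
Column $a_t$ is the indicator vector of $I_t$.
The $h$th long column has entries $y_i^{n+1-h}/(n+1-h)!$, and $n+1-h$ is the $h$th nonzero entry of the code.
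Hence the $(i,j)$ entry of $\mathsf{D}(y)$ is $y_i^{c_j}/c_j!$, except that it is zero when $j=a_t$ and $i\notin I_t$.
Expanding the determinant in Corollary~\ref{deg-cor} gives the first equality.

For the second, let $L:=[N]\setminus\{a_1,\dots,a_k\}$ and group the permutations $\sigma\in\mathcal{S}$ by the
valid set $J=\sigma(L)$. This set determines the values $\sigma(a_t)=o_t$.
The permutation in the group that is increasing on $L$ acts on each $I_t$ as a cycle of length
$a_t-o_t+1$, so it has sign $\varepsilon_J$.
The terms of the group therefore add up to $\varepsilon_J/(1!\,2!\cdots n!)$ times the determinant with rows
$(y_j^n,\dots,y_j^2,y_j)$ for $j\in J$. That determinant is $A_J$.
\end{proof}

\begin{example}
The permutation $41532$ has code $(3,0,2,1,0)$, with $I_1=\{1,2\}$ and $I_2=\{3,4,5\}$. Thus
\[
\fkD_{41532}=\tfrac1{12}\bigl(A_{134}-A_{135}+A_{145}-A_{234}+A_{235}-A_{245}\bigr).
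\]
For $3142$ the four terms combine to give
$\fkD_{3142}=\tfrac12(y_1-y_2)(y_3-y_4)(y_1+y_2-y_3-y_4)$.
\end{example}

Finally, we read off the corresponding entries of the inverse Schubert--Kostka matrix.

\begin{corollary}\label{kostka-cor}
Let $w\in S_N$ be special and let $\alpha\in\NN^N$. The coefficient of $\fkS_w$ in the Schubert expansion
of $x^\alpha$ is zero unless $\alpha$ is a rearrangement of $c(w)$ with exactly one zero in each interval $I_t$.
In that case the coefficient is $\sgn(\sigma)$, where $\sigma$ is the unique element of $\mathcal{S}$ with
$\alpha_{\sigma(j)}=c_j$ for all $j$.
\end{corollary}

\begin{proof}
By the duality in \cite{PS}, the number in question is the coefficient of
$\prod_iy_i^{\alpha_i}/\alpha_i!$ in $\fkD_w$.
The nonzero entries of $c(w)$ are distinct, and each $\sigma\in\mathcal{S}$ keeps the zero in position $a_t$
inside $I_t$. The terms of the first sum in Theorem~\ref{ps-thm} thus involve distinct monomials,
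and their exponents are exactly the stated sequences $\alpha$.
\end{proof}

\end{document}
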